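# The inverse square law for quantum Monte Carlo tunnelling in Ising ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study path-integral Monte Carlo for the ferromagnetic Ising model in a transverse field, with heat-bath updates of single worldlines and periodic imaginary time. Isakov et al. predicted that this algorithm reverses the magnetisation in a time scaling like $\Delta^{-2}$, where $\Delta$ is the quantum tunnelling splitting. We prove this for arbitrary non-negative couplings. Suppose that the inverse temperature $\beta$ exceeds a fixed power of the number of spins, of the inverse transverse field, and of the inverse distance between the first and third eigenvalues. Then the relaxation time, the worst-case mixing time and the mean tunnelling time all equal $\Delta^{-2}$ up to a universal power of $\beta$. We also bound that distance from below in terms of the diameter of the interaction graph. On expanders and dense graphs the law therefore holds up to polynomial factors at every fixed transverse field. The proof compares Dirichlet forms and uses rotations of imaginary time to move interfaces.

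## 1. Introduction

Path-integral Monte Carlo is the standard classical method for simulating quantum annealing. Both the annealer and its simulation are slowed down by tunnelling events, and it matters whether they are slowed down by the same amount. An annealer passes between two nearly degenerate states with splitting $\Delta$ in a time of order $\Delta^{-2}$. Isakov et al. [14] predicted that the Monte Carlo tunnelling time of an Ising ferromagnet has the same exponential order. Their evidence was an instanton argument, together with simulations on chains and complete graphs. Such a law cannot be expected for all Hamiltonians without a sign problem, because of the obstructions found in [11] and [1].

We prove the prediction for every ferromagnet at sufficiently low temperature, with polynomial errors. We assume no permutation or translation symmetry, and no smallness of the transverse field. The required temperature depends on the third eigenvalue of the Hamiltonian, and our second result bounds this eigenvalue on any connected graph.

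In the instanton picture, a reversal begins with the creation of two interfaces in imaginary time, each of weight about $\Delta$. This accounts for the lower bound on the tunnelling time. For the upper bound one must show that the interfaces can travel around the time circle without meeting another barrier. One must also show that the dynamics has no deeper trap elsewhere. Most of the paper is concerned with these two points.

### 1.1. The model

Let $\mathcal S=\{-1,1\}^N$. Its elements $\eta,\xi$ are called *slices*. On $\mathbb R^{\mathcal S}$, let $Z_x$ be multiplication by $\eta_x$ and let $X_x$ flip the coordinate $x$. We consider

$$H=-\sum_{x<y}J_{xy}Z_xZ_y-\Gamma\sum_xX_x,\qquad M=\sum_xZ_x .$$

Diagonal operators such as $M$ are identified with functions on $\mathcal S$.

**Assumption 1.1.** We have $N\ge2$, $J_{xy}=J_{yx}\ge0$, $J_{xx}=0$, $\sum_yJ_{xy}\le1$ for all $x$, and $0<\Gamma\le1$.

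The two upper bounds only fix the unit of energy. Write $E_0<E_1\le E_2\le\dots$ for the eigenvalues of $H$, and set

$$\Delta=E_1-E_0,\qquad\gamma=\min\{1,E_2-E_0\}.$$

Let $\mathbb T=\mathbb R/\beta\mathbb Z$. A *worldline* is a right-continuous map $\mathbb T\to\{-1,1\}$ with finitely many jumps. A *configuration* is an $N$-tuple $\sigma=(\sigma_x)$ of worldlines. Under the reference measure $\rho$ the worldlines are independent. Each has a uniform sign at $0$, and its jumps form a Poisson process of rate $\Gamma$ conditioned to have an even number of points. Put

$$M_s=M(\sigma(s)),\qquad\mathcal M=\int_{\mathbb T}M_s\,ds,\qquad\|\sigma-\sigma'\|_1=\sum_x\int_{\mathbb T}|\sigma_x-\sigma_x'|\,ds .$$

A *field* is a step function $g:\mathbb T\to\mathbb R$. The path measure in the field $g$ is

$$\mu^g(d\sigma)\propto\exp\Big(\int_{\mathbb T}\Big[\sum_{x<y}J_{xy}\sigma_x(s)\sigma_y(s)+g(s)M_s\Big]ds\Big)\rho(d\sigma).$$

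The measure $\mu=\mu^0$ is the Feynman–Kac representation of $e^{-\beta H}$. A constant field $h$ corresponds to $H-hM$.

In the *worldline dynamics* [18, 19], each site $x$ has a Poisson clock of rate one. When it rings, $\sigma_x$ is resampled from its conditional law under $\mu^g$ given the other worldlines. We write $P_t^g$ for the semigroup, and $P_t=P_t^0$. The letter $s$ always denotes imaginary time, and $t,u,T$ denote Monte Carlo time.

We consider three time scales of $P_t$:

- the relaxation time $t_{\rm rel}$, which is the inverse spectral gap of the generator;
- the mixing time $t_{\rm mix}=\inf\{t:\sup_\sigma\|\delta_\sigma P_t-\mu\|_{\rm TV}\le1/4\}$;
- the tunnelling time $t_{\rm tun}$, which is the mean hitting time of $\{\mathcal M\le0\}$ from the all-plus configuration.

**Example 1.2** (Sparse graphs). Take a connected graph of maximal degree $k$, with arbitrary couplings in $[J_*,1/k]$ on its edges. This covers lattices, expanders and random regular graphs, with or without bond disorder.

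**Example 1.3** (Dense graphs). Take $J_{xy}=1/N$ on the edges of a graph of bounded diameter. This covers the quantum Curie–Weiss model and its dilution on a dense Erdős–Rényi graph.

### 1.2. Main results

**Theorem 1.4** (Inverse square law). *There is a universal constant $C$ such that, under Assumption 1.1, for every*

$$\beta\ge C\Big(\frac N{\Gamma\gamma}\Big)^{10}$$

*and every $t_*\in\{t_{\rm rel},t_{\rm mix},t_{\rm tun}\}$,*

$$\beta^{-C}\Delta^{-2}\le t_*\le\beta^{C}\Delta^{-2}.$$

Some condition on $\beta$ is needed, since at high temperature the dynamics mixes rapidly however small $\Delta$ is [7]. The next result makes the condition explicit.

**Theorem 1.5** (The third eigenvalue). *Let $J_*>0$. Suppose that the graph with edges $\{xy:J_{xy}\ge J_*\}$ is connected and has diameter $\mathsf d$. Then*

$$E_2-E_0\ge\frac{J_*}{2N^5}\Big(1+\frac{4\Gamma}{J_*}\Big)^{-\mathsf d}.$$

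**Corollary 1.6.** *Fix $\Gamma$ and let $N\to\infty$. In Example 1.2 keep $J_*$ fixed. The following hold for every sufficiently large constant $b$.*

*(i) At $\beta=N^b$ we have $t_*=\Delta^{-2}N^{O(1)}$ in Example 1.2 if the diameter is $O(\ln N)$, in Example 1.3, and on the open chain with constant coupling $J>\Gamma$.*

*(ii) On boxes and tori of side $n$ in $\mathbb Z^d$, $d\ge2$, at $\beta=e^{bn}$ we have $\ln t_*=2\ln(1/\Delta)+O(n)$.*

This follows at once from the two theorems. For the chain one uses instead that $\gamma$ is bounded below, by the exact solution [21]. Part (i) includes both families simulated in [14]. Part (ii) identifies the exponential rate whenever $\Delta$ is exponentially small in the volume $n^d$.

**Remark 1.7.** We have not optimised the exponents, and our value of $C$ is very large. We do not treat fixed $\beta$. A second prediction of [14], that open boundary conditions in imaginary time give the scale $\Delta^{-1}$, is not addressed here.

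The instanton calculation was carried out non-rigorously for permutation-symmetric models in [16]. Rigorous mixing bounds for path-integral Monte Carlo are known on trees [19], at high temperature [7], in one dimension for $\beta=O(\ln N)$ [6], and for the spike Hamiltonian [5]. These results give conditions for fast mixing, and do not determine a tunnelling time. The partition function of a ferromagnet can be approximated in polynomial time by a different algorithm [3].

As for Theorem 1.5, gap estimates in the ordered phase are classical for small $\Gamma$ on lattices [17]. The recent Lee–Yang bounds [22, 4] hold on general graphs, but require a longitudinal field.

### 1.3. Methods and outline

We construct a measure $\nu$ that is in the plus phase on one half of $\mathbb T$ and in the minus phase on the other. A very weak field, with the same two signs, holds its interfaces in place. If this field is rotated slowly, the law of the dynamics follows the rotations of $\nu$. Each rotating process lies below the process in a uniform positive field. The latter therefore reaches the plus phase at *every* imaginary time. By symmetry, a negative field takes $\nu$ to the minus phase. Passing from these dynamics to the equilibrium dynamics without field costs $\Delta^{-2}$, up to powers of $\beta$. The same argument, repeated along a decreasing sequence of fields, rules out other traps.

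The comparison with rotated copies is modelled on the sliding method for elliptic equations [2]. The idea of following a curve of measures through a bound on its speed, without a spectral gap, is taken from [10]. Annealing with approximate Poincaré inequalities appears in [13, 8], and the comparison of Dirichlet forms is that of [12]. The proof of Theorem 1.5 adapts the switching arguments of [15, 20].

#### 1.3.1. Monotonicity and Dirichlet forms

Order configurations pointwise, and write $\preceq$ for stochastic domination. We use two standard facts. They follow from the FKG and GHS inequalities for finite Ising ferromagnets [9] by Trotter approximation.

**(I1)** If $g\le g'$, then $\mu^g\preceq\mu^{g'}$. The same holds for a single worldline [19, Theorem 3.2]. The path measure on an interval is stochastically increasing in its initial slice.

**(I2)** If $0\le g\le g'$, then $\operatorname{Cov}_{\mu^{g'}}(M_s,M_{s'})\le\operatorname{Cov}_{\mu^g}(M_s,M_{s'})$.

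The conditional law of $\sigma_x$ is that of a single worldline in the field $g+\sum_yJ_{xy}\sigma_y$. Hence (I1) gives

$$\alpha\preceq\alpha',\quad g\le g'\quad\Longrightarrow\quad\alpha P_t^g\preceq\alpha'P_t^{g'}.\tag{1.1}$$

For a measure $\alpha\propto e^U\rho$ with $U$ bounded, let $\alpha_xF$ be the conditional expectation of $F$ given the worldlines other than $x$. The heat-bath semigroup $Q_t$ of $\alpha$ has Dirichlet form

$$\mathcal E_\alpha(F)=\sum_x\alpha\big((F-\alpha_xF)^2\big)=\sum_x\inf_{G_x}\alpha\big((F-G_x)^2\big),\tag{1.2}$$

where $G_x$ ranges over the functions that do not depend on $\sigma_x$. We abbreviate $\mathcal E^g=\mathcal E_{\mu^g}$ and $\mathcal E=\mathcal E^0$. The spectral theorem gives

$$\mathcal E_\alpha(Q_tf)\le\frac{\|f\|_\infty^2}{4t},\qquad\|Q_tF-F\|_{L^2(\alpha)}^2\le t\,\mathcal E_\alpha(F).\tag{1.3}$$

#### Outline

Section 2 contains the dynamical estimates. Section 3 analyses the path measure and constructs $\nu$. Theorem 1.4 is proved in Section 4, and Theorem 1.5 in Section 5, which is independent of the rest.

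In Sections 2–4 we assume that $N/(\Gamma\gamma)\le\beta^{1/10}$ and that $\beta$ exceeds a sufficiently large universal constant. The constants $c,C>0$ are universal, and $o(1)$ tends to zero as $\beta\to\infty$, uniformly in the model.

## 2. Comparison estimates for the worldline dynamics

We first show that the magnetisation controls the total variation distance between ordered laws. We then transfer estimates from one field to another. The section ends with the rotation argument.

### 2.1. Preliminary comparisons

**Lemma 2.1.** *If $\alpha\preceq\alpha'$, then*

$$\|\alpha P_t^g-\alpha'P_t^g\|_{\rm TV}\le\alpha'(\mathcal M)-\alpha(\mathcal M)+Ne^{-t}.$$

*Proof.* Couple the initial configurations so that $\sigma\le\sigma'$. The mean of $\|\sigma-\sigma'\|_1$ is then $\alpha'(\mathcal M)-\alpha(\mathcal M)$. The laws of a single worldline in fields $b$ and $b'$ are at total variation distance at most $\int|b-b'|$, as one sees by differentiating along the segment from $b$ to $b'$.

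Use the same clocks for both processes and couple each update optimally. Before the first failure, updated worldlines agree and the others retain their initial values. Since $\sum_xJ_{xy}\le1$, the expected failure rate at time $u$, given the initial pair, is at most $e^{-u}\|\sigma-\sigma'\|_1$. Integrate over $u$, and add the probability that some clock has not rung by time $t$. ∎

**Lemma 2.2.** *Let $b,b'$ be fields and $\nu$ a probability measure. Suppose that $\|\nu P_t^b-\mu^b\|_{\rm TV}\le\varepsilon$, that $\nu(d\nu/d\mu^b)\le Q$, and that $\mathcal E^b(F)\le S\,\mathcal E^{b'}(F)+\zeta$ whenever $|F|\le1$. Then, for all $u>0$,*

$$\|\nu P_u^{b'}-\mu^bP_u^{b'}\|_{\rm TV}\le\varepsilon+\sqrt{tQ(S/u+\zeta)}.$$

*Proof.* Let $F=P_u^{b'}f$ with $|f|\le1$. By Cauchy–Schwarz in $L^2(\mu^b)$ and (1.3),

$$|\nu(P_t^bF)-\nu(F)|^2\le Qt\,\mathcal E^b(F)\le Qt(S/u+\zeta).$$

Moreover $|\nu(P_t^bF)-\mu^b(F)|\le2\varepsilon$. ∎

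### 2.2. Rotating the field

Call a probability measure $\nu$ *adapted* to the field $g$ if the following two conditions hold.

- $\nu\propto e^U\rho$, where $U$ is $\beta^8$-Lipschitz for $\|\cdot\|_1$.
- There is a set $\mathcal N$ with $\nu(\mathcal N)\le\beta^{-400}$ such that, at every $\sigma\notin\mathcal N$, all single-worldline conditional laws of $\nu$ and $\mu^g$ agree.

In particular, $\mu^g$ is adapted to $g$ when $1+\|g\|_\infty\le\beta^8$.

**Proposition 2.3.** *Let $\nu$ be adapted to $g$, and let $a\le g\le b$ with constants $a,b$. For all $T\in[\beta^{100},\beta^{150}]$ and $s_0\in\mathbb T$,*

$$\nu P_T^b(\mathcal M)\ge\beta\,\nu(M_{s_0})-\beta^{-16},\qquad\nu P_T^a(\mathcal M)\le\beta\,\nu(M_{s_0})+\beta^{-16}.$$

*Proof.* Let $\theta_s$ denote rotation of $\mathbb T$ by $s$, acting on fields, configurations and measures. Put $B=\beta^8$.

*Step 1: a small rotation.* Fix $|\epsilon|\le\beta^{-19}$, and let $n(\sigma)$ be the total number of jumps. We have

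$$\rho(e^n)=\Big(\frac{\cosh(e\Gamma\beta)}{\cosh(\Gamma\beta)}\Big)^N\le e^{3N\beta},\qquad\frac{d\nu}{d\rho}\le e^{2BN\beta},$$

so $\nu(e^n)\le e^{5BN\beta}$.

For $0\le x\le N$, let $q_x$ be the density with respect to $\nu$ of the law obtained by rotating only the worldlines $1,\dots,x$ by $\epsilon$. This map preserves $\rho$ and moves $\sigma$ by at most $2|\epsilon|n(\sigma)$. Hence $q_x\le e^{2B|\epsilon|n}$, and Jensen's inequality gives

$$\nu(q_x^2)\le e^{20B^2|\epsilon|N\beta}\le4.$$

For bounded $F$, the function $\nu_xF$ does not depend on $\sigma_x$. It therefore has the same mean under $q_x\nu$ and $q_{x-1}\nu$. Consequently

$$|(\theta_\epsilon\nu)(F)-\nu(F)|=\Big|\sum_x\nu\big((q_x-q_{x-1})(F-\nu_xF)\big)\Big|\le4\sqrt{N\mathcal E_\nu(F)}.$$

Let $Q_t$ be the heat-bath semigroup of $\nu$. Taking $F=Q_tf$ in (1.3) yields

$$\|(\theta_\epsilon\nu)Q_t-\nu\|_{\rm TV}\le\sqrt{N/t}.$$

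The processes with semigroups $Q_t$ and $P_t^g$ can be coupled to agree until a clock rings while they are in $\mathcal N$. Started from $\theta_\epsilon\nu$, the first process has at all times a density of $L^2(\nu)$-norm at most $2$. It is thus in $\mathcal N$ with probability at most $2\beta^{-200}$, and

$$\|(\theta_\epsilon\nu)P_t^g-\nu\|_{\rm TV}\le\sqrt{N/t}+2Nt\beta^{-200}.\tag{2.1}$$

*Step 2: an arbitrary rotation.* Fix $s\in[0,\beta)$, and put $k=\lceil\beta^{20}\rceil$ and $t=T/k$. Define

$$\alpha_s=\nu P_t^{\theta_{s/k}g}P_t^{\theta_{2s/k}g}\cdots P_t^{\theta_sg}.$$

Apply the rotated versions of (2.1), with $\epsilon=-s/k$, to the $k$ factors. This gives

$$\|\alpha_s-\theta_s\nu\|_{\rm TV}\le k^{3/2}\sqrt{N/T}+2NT\beta^{-200}\le\beta^{-19}.$$

Hence $|\alpha_s(M_{s_0+s})-\nu(M_{s_0})|\le2N\beta^{-19}$. By (1.1), $\nu P_T^a\preceq\alpha_s\preceq\nu P_T^b$, and the two outer laws do not depend on $s$. Evaluate them at $M_{s_0+s}$ and integrate over $s$. ∎

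## 3. Estimates of the path measure

The aim of this section is Proposition 3.4, which provides a measure with two interfaces. Its construction needs estimates of $\mu$ that remain accurate on events of probability $\Delta^2$. We obtain them from the ground state process.

### 3.1. The ground state process

Let $\psi_0>0$ and $\psi_1$ be orthonormal eigenvectors for $E_0$ and $E_1$. Set

$$\pi=\psi_0^2,\qquad\phi=\psi_1/\psi_0,\qquad\mathsf m=\pi(\phi M),\qquad p_s(\eta,\xi)=\frac{\langle\delta_\eta,e^{-s(H-E_0)}\delta_\xi\rangle}{\psi_0(\eta)\psi_0(\xi)}.$$

Let $\mathbb P$ be the law of the stationary Markov process $(\eta_s)$ with transition densities $p_s$ relative to $\pi$.

Write $\eta\sim\xi$ for neighbouring slices. The eigenvalue equation gives $\Gamma\sum_{\xi\sim\eta}\psi_0(\xi)\le2N\psi_0(\eta)$. Therefore

$$\psi_0(\xi)\ge\frac\Gamma{2N}\psi_0(\eta)\quad\text{for }\xi\sim\eta,\qquad\min\psi_0\ge\kappa:=\Big(\frac\Gamma{4N}\Big)^N.\tag{3.1}$$

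We also have, summing over unordered pairs,

$$\Delta=\Gamma\sum_{\eta\sim\xi}\psi_0(\eta)\psi_0(\xi)\big(\phi(\eta)-\phi(\xi)\big)^2.\tag{3.2}$$

The function $\phi$ has variance one, so its oscillation is at least $2$. Restricting (3.2) to a shortest path between its extrema gives $\Delta\ge4\Gamma\kappa^2/N$. Together with $\|H\|\le3N/2$, this shows

$$e^{-\beta^{1/5}}\le\kappa^3\le\Delta\le3N.\tag{3.3}$$

**In the rest of Section 3.1 and in Section 3.2 we assume $\Delta\le\beta^{-1/2}$.** Then $E_2-E_1\ge\gamma/2$. Put $\ell=\beta^{1/5}$, so that $\Delta\ell=o(1)$.

**Lemma 3.1.** *The sign of $\psi_1$ can be chosen so that $\phi$ is odd and increasing. Moreover:*

*(i) $|p_s(\eta,\xi)-1-e^{-\Delta s}\phi(\eta)\phi(\xi)|\le\Delta^2$ for $s\ge\ell$;*

*(ii) $1\le\|\phi\|_\infty^2\le1+2\Delta\ell$;*

*(iii) $p_s\le3$ for $s\ge\ell$, and $p_s\ge\Delta$ for $s\ge4\ell$;*

*(iv) $\mathsf m\ge1/2$, and $\mathsf m\ge20$ if $\Delta\le\beta^{-20}$.*

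*Proof.* The process $(\eta_s)$ started at $\eta$ is the limit of the path measures on $[0,S]$ with initial slice $\eta$ and free end, as $S\to\infty$. By (I1), its semigroup preserves increasing functions. These span $\mathbb R^{\mathcal S}$, so some increasing $f$ has $\pi(f\phi)\ne0$. Then

$$\pi(f\phi)\phi(\eta)=\lim_{s\to\infty}e^{\Delta s}\big(\mathbb E_\eta f(\eta_s)-\pi(f)\big)$$

is increasing in $\eta$. Since $E_1$ is simple, $\phi$ is even or odd. An even increasing function is constant, so $\phi$ is odd.

The error in (i) is at most $e^{-\gamma\ell}\kappa^{-2}\le\kappa^6\le\Delta^2$. Applying (i) to $p_\ell(\eta,-\eta)\ge0$ gives $\phi(\eta)^2\le e^{\Delta\ell}(1+\Delta^2)$, which proves (ii). Part (iii) follows from (i) and (ii).

For (iv), let $\mathbf 1$ be the all-plus slice. The laws $\alpha_\pm=p_\ell(\pm\mathbf1,\cdot)\pi$ are ordered, so they can be realised by random slices $\eta\ge\xi$. The mean Hamming distance between these is

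$$\alpha_+(M)=(1+o(1))\mathsf m+o(1).$$

We have $\alpha_+(\phi)=1+o(1)$ and $\phi\le1+o(1)$. Hence $\phi(\eta)\ge1/2$ and $\phi(\xi)\le-1/2$ with probability $1-o(1)$. In particular $\eta\ne\xi$ with this probability, so $\mathsf m\ge1/2$.

Suppose that $\mathsf m<20$. With probability at least $1/2$, the two slices are then at distance at most $50$ and $\phi(\eta)-\phi(\xi)\ge1$. Since $\alpha_+\le3\pi$, there is a set of $\pi$-measure at least $1/6$ whose points each lie within distance $50$ of both ends of an edge with $\phi$-increment at least $1/50$. One edge serves at most $(N+1)^{50}$ points. Now (3.1) and (3.2) give $\Delta\ge c(\Gamma/N)^{151}>\beta^{-20}$. ∎

**Lemma 3.2.** *Let $A$ be symmetric with $\|A\|\le\gamma/8$. Let $e_0\le e_1$ be the eigenvalues of the compression of $H+A$ to $\operatorname{span}(\psi_0,\psi_1)$. For $i=0,1$, the $i$-th eigenvalue of $H+A$ lies in $[e_i-4\|A\|^2/\gamma,\,e_i]$.*

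*Proof.* The upper bound is the min–max principle. For $v$ in the span and $v'$ orthogonal to it,

$$2|\langle v,Av'\rangle|\le\frac{4\|A\|^2}\gamma|v|^2+\frac\gamma4|v'|^2.$$

Thus $H+A$ dominates the direct sum of the compression, lowered by $4\|A\|^2/\gamma$, and the scalar $E_1+\gamma/8\ge e_1$. ∎

### 3.2. The weight of two interfaces

Put $L=\beta/400$ and divide $\mathbb T$ into the $400$ *blocks* $[jL,(j+1)L]$. For a block $I$, set $\overline M_I=(L\mathsf m)^{-1}\int_IM_s\,ds$.

The block is *plus* if $\phi\ge1/2$ at both its end slices and $|\overline M_I-1|\le1/100$. *Minus* blocks are defined symmetrically, and all other blocks are *bad*. A plus block and a minus block are never adjacent.

Let $R=M-\mathsf m\phi$. Let $\mathcal G$ be the event that $|\int_IR(\sigma(s))\,ds|\le L\mathsf m/300$ for every block. On $\mathcal G$ we have $|\overline M_I|\le2$ for all $I$. Let $\mathcal B_k$ be the event that $\mathcal G$ fails or that there are $k$ pairwise non-adjacent bad blocks.

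Let $w=1$ on $[-\beta/4,\beta/4)$ and $w=-1$ elsewhere. Let $w'$ be obtained from $w$ by setting it to zero on the four blocks that touch $0$ or $\beta/2$. Define

$$W=\frac1{\beta\mathsf m}\int_{\mathbb T}w'(s)M_s\,ds .$$

**Lemma 3.3.**

*(i) $\mu(\mathcal G^c)\le e^{-\beta^{3/4}}$, and $\mu(\mathcal B_k)\le C(\beta\Delta)^k$ for $k=2,3$.*

*(ii) Outside $\mathcal B_2$, we have $|W|\le0.04$ and $|\mathcal M|\ge0.96\,\beta\mathsf m$.*

*(iii) Outside $\mathcal B_3$, if $W\ge0.85$ then $\phi(\sigma(\pm L))\ge1/2$.*

*(iv) If $\Delta\le\beta^{-20}$, then $\mu(\mathcal G\cap\{W\ge0.95\})\ge\Delta^2/20$.*

*Proof.* Consider $k$ disjoint arcs of $\mathbb T$. Relative to $k$ independent pieces of the stationary process, the restrictions of $\sigma$ to these arcs have under $\mu$ the density

$$\mathcal Z^{-1}\prod_{\text{gaps}}p_{\text{length of the gap}}(\text{its two end slices}),\qquad\mathcal Z=\operatorname{tr}e^{-\beta(H-E_0)}\in[1,3].\tag{3.4}$$

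If all gaps have length at least $\ell$, this density is at most $3^k$.

(i) The compression of $R$ to $\operatorname{span}(\psi_0,\psi_1)$ vanishes, by parity and the definition of $\mathsf m$. Also $|R|\le3N$. For $|z|\le\gamma/(24N)$, the Feynman–Kac formula and Lemma 3.2 give

$$\mathbb E\exp\Big(z\int_0^LR(\eta_s)\,ds\Big)=\langle\psi_0,e^{-L(H-E_0-zR)}\psi_0\rangle\le e^{36z^2N^2L/\gamma}.$$

Take $z=\pm c\gamma/N^2$ in the exponential Markov inequality. It follows that $|\int_0^LR|>L/600$ has probability at most $2e^{-c\gamma L/N^2}\le2e^{-c\beta^{4/5}}$. Since $\mathsf m\ge1/2$, (3.4) gives the bound on $\mu(\mathcal G^c)$.

Next, the function $1+2\Delta\ell-\phi^2$ is non-negative and has mean $2\Delta\ell$. Moreover

$$\mathbb E\big(\phi(\eta_s)-\phi(\eta_0)\big)^2=2(1-e^{-\Delta s})\le2\Delta s.$$

Outside an event of probability $C\beta\Delta$, the following therefore hold: $|\phi(\eta_0)|$ is within $1/300$ of $1$, and both $\phi(\eta_L)$ and $L^{-1}\int_0^L\phi(\eta_s)ds$ are within $1/300$ of $\phi(\eta_0)$. With the bound on $R$ and (3.3), we obtain

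$$\mathbb P(\text{a given block is bad})\le C\beta\Delta.\tag{3.5}$$

Now (3.4) and a union bound prove the estimate for $\mathcal B_k$.

(ii) Outside $\mathcal B_3$ there are at most four bad blocks, and they form at most two runs. Hence some arc $\Lambda$, a union of blocks that may be empty or all of $\mathbb T$, contains every plus block and no minus block. Let $\chi=1$ on $\Lambda$ and $\chi=-1$ elsewhere. If $v$ is constant on blocks and $|v|\le1$, then

$$\Big|\frac1{\beta\mathsf m}\int vM_s\,ds-\frac1\beta\int v\chi\,ds\Big|\le\frac1{100}+\frac{4\cdot3}{400}=0.04.\tag{3.6}$$

Outside $\mathcal B_2$ we can take $\chi$ constant. Apply (3.6) with $v=w'$ and with $v=1$.

(iii) By (3.6), $W\ge0.85$ implies $\beta^{-1}\int w\chi\ge0.8$. Thus $\Lambda$ differs from $[-\beta/4,\beta/4)$ by a set of length at most $\beta/10$. Since $\Lambda^c$ is an arc, this forces $\Lambda\supset[-\beta/8,\beta/8]$. Blocks of both signs are present, so each run of bad blocks contains an endpoint of $\Lambda$. The two blocks touching $0$ are therefore plus.

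(iv) Consider the event that all blocks in $[-\beta/4+L,\beta/4-L]$ are plus and all blocks in the opposite arc are minus. By (3.5) and symmetry, each of the two requirements has $\mathbb P$-probability $1/2-o(1)$. By (3.4) and Lemma 3.1(iii), the event has $\mu$-probability at least $\Delta^2/13$. On its intersection with $\mathcal G$,

$$W\ge\frac{392\cdot0.99-4\cdot2}{400}\ge0.95 .$$

Finally, $\mu(\mathcal G^c)=o(\Delta^2)$ by (3.3). ∎

### 3.3. A measure with two interfaces

We now allow any value of $\Delta$. Let $\iota$ be the composition of the global spin flip with rotation by $\beta/2$.

**Proposition 3.4.** *There are a constant field $h\in[0,1]$ and a probability measure $\nu$ such that:*

*(i) $\operatorname{Cov}_{\mu^h}(M_0,M_s)\le\beta^{-20}$ for $s\in[\beta/4,3\beta/4]$;*

*(ii) $\nu$ is adapted to $hw$ and invariant under $\iota$;*

*(iii) $\nu(M_0)\ge\mu^h(M_0)-\beta^{-20}$;*

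*(iv) $\nu(d\nu/d\mu^h)\le\beta^C\Delta^{-2}$, and $\mathcal E^h(F)\le\beta^C\mathcal E(F)+e^{-\sqrt\beta}$ whenever $|F|\le1$.*

*Proof.* Let $E^h$ and $\psi^h>0$ be the ground energy and normalised ground state of $H-hM$. Put $K_s=e^{-s(H-hM-E^h)}$. Suppose that, for $s\ge\beta/4$, the operator $K_s$ is within $\varepsilon$ of the projection on $\psi^h$ in trace norm. Expanding the traces $\operatorname{tr}(MK_\beta)$ and $\operatorname{tr}(MK_sMK_{\beta-s})$ then gives, for $s\in[\beta/4,3\beta/4]$,

$$|\mu^h(M_0)-\langle\psi^h,M\psi^h\rangle|\le CN\varepsilon,\qquad\operatorname{Cov}_{\mu^h}(M_0,M_s)\le CN^2\varepsilon.\tag{3.7}$$

If $\Delta>\beta^{-1/2}$, take $h=0$ and $\nu=\mu$. Then $\varepsilon=2^Ne^{-\sqrt\beta/4}$ is admissible, which proves (i). The other assertions are immediate.

For $\Delta\le\beta^{-1/2}$ we distinguish two regimes and define a constant $D$ and a weight $\Psi$.

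- *Intermediate regime:* $\Delta>\beta^{-30000}$. Set $D=10^8$ and $\Psi=1$.
- *Tunnelling regime:* $\Delta\le\beta^{-30000}$. Set $D=10^4$ and $\Psi=\exp\big(-\beta\mathsf m(\tfrac12-W)_+\big)$.

In both regimes let

$$\lambda=D\ln\beta,\qquad h=\frac\lambda{\beta\mathsf m},\qquad\nu=\mathcal Z_\nu^{-1}\,\Psi\,e^{h\int wM_s\,ds}\,\mu .$$

Note that $hN\beta\le\beta^{1/5}$. On $\mathcal G$ we have

$$|h\mathcal M|\le2\lambda,\qquad\Big|h\int wM_s\,ds\Big|\le2\lambda,\qquad\Big|h\int wM_s\,ds-\lambda W\Big|\le0.02\lambda.\tag{3.8}$$

In the intermediate regime, Jensen's inequality gives $\mathcal Z_\nu\ge1$. In the tunnelling regime, Lemma 3.3(iv) gives $\mathcal Z_\nu\ge\Delta^2e^{0.93\lambda}/20$. In both, $\mathcal Z_\nu\ge\Delta^2$.

*Step 1: proof of (i).* The compression of $H-hM$ to $\operatorname{span}(\psi_0,\psi_1)$ has diagonal entries $E_0,E_1$ and off-diagonal entry $-h\mathsf m$. Its eigenvalues differ by at least $2h\mathsf m$. Since $h^2N^2/\gamma=o(h\mathsf m)$, Lemma 3.2 shows that $H-hM$ has gap at least $h\mathsf m$. From the third on, its eigenvalues exceed $E^h$ by at least $\gamma/2$. Thus (3.7) holds with

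$$\varepsilon=e^{-\lambda/4}+2^Ne^{-\gamma\beta/8}\le2\beta^{-D/4}.$$

*Step 2: proof of (ii).* Invariance under $\iota$ is clear, and $\ln(d\nu/d\rho)$ is $3$-Lipschitz. In the intermediate regime $\nu=\mu^{hw}$, and there is nothing more to show.

In the tunnelling regime let $\mathcal N=\{W<0.85\}$. Changing one worldline changes $W$ by at most $2/\mathsf m\le0.1$. Outside $\mathcal N$, therefore, $\Psi$ equals $1$ whatever new value one worldline takes. Hence the conditional laws of $\nu$ and $\mu^{hw}$ agree there.

To bound $\nu(\mathcal N)$, split $\mathcal N$ according to $\mathcal G\cap\mathcal B_2$, $\mathcal G^c$ and $\mathcal B_2^c$. On the last event $\Psi\le e^{-\beta}$. Lemma 3.3, (3.3) and (3.8) give

$$\nu(\mathcal N)\le\mathcal Z_\nu^{-1}\Big(C(\beta\Delta)^2e^{0.87\lambda}+e^{\beta^{1/5}}\big(e^{-\beta^{3/4}}+e^{-\beta}\big)\Big)\le C\beta^{2-600}\le\beta^{-400}.$$

In the same way, $\nu(\mathcal B_3)\le C\beta^3\Delta e^{2\lambda}+e^{-\sqrt\beta}\le\beta^{-30}$. By Lemma 3.3(iii), in the tunnelling regime

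$$\nu\big(\phi(\sigma(L))\ge\tfrac12,\ \phi(\sigma(-L))\ge\tfrac12\big)\ge1-2\beta^{-30}.\tag{3.9}$$

*Step 3: proof of (iii).* The weight $\Psi$ does not depend on the path in $(-L,L)$. Given the path outside this arc, with end slices $\eta$ and $\xi$, the conditional mean of $M_0$ under $\nu$ is therefore

$$\frac{\langle v_\eta,Mv_\xi\rangle}{\langle v_\eta,v_\xi\rangle},\qquad v_\eta=\frac{K_L\delta_\eta}{\psi^h(\eta)}.\tag{3.10}$$

Since $hN\ell=o(1)$, the Feynman–Kac formula gives the entrywise estimate

$$K_{4\ell}(\eta,\xi)=(1+o(1))\,\psi_0(\eta)\psi_0(\xi)\,p_{4\ell}(\eta,\xi).\tag{3.11}$$

Hence $\|K_{4\ell}\delta_\eta\|\le4\psi_0(\eta)$. The component of this vector along $\psi^h$ is $\psi^h(\eta)$. Applying the gap from Step 1 for the remaining time $L-4\ell$, we find

$$\|v_\eta-\psi^h\|\le5\,\frac{\psi_0(\eta)}{\psi^h(\eta)}\,\beta^{-D/400}.\tag{3.12}$$

It remains to bound $\psi^h$ from below. From $\psi^h\le4\psi_0$ we get $\langle\psi_0,\psi^h\rangle\ge1/4$. The identity $\psi^h=K_{4\ell}\psi^h$, together with (3.11) and $p_{4\ell}\ge\Delta$, then gives $\psi^h\ge\Delta\psi_0/5$. In the intermediate regime, (3.12) is thus at most $\beta^{-25}$ for every $\eta$.

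In the tunnelling regime $\Delta=o(h\mathsf m)$. By Lemma 3.2, the energy of $(\psi_0+\psi_1)/\sqrt2$ exceeds $E^h$ by $o(h\mathsf m)$. In view of the gap, and since $\langle\psi_0,\psi^h\rangle>0$, this vector is within $o(1)$ of $\psi^h$. Now (3.11) and Lemma 3.1(i) yield

$$\psi^h(\eta)=\psi_0(\eta)\Big(\frac{1+\phi(\eta)}{\sqrt2}+o(1)\Big).$$

So (3.12) is at most $5\beta^{-25}$ when $\phi(\eta)\ge1/2$.

In both regimes, using (3.9) in the second, the ratio (3.10) is within $CN\beta^{-25}$ of $\langle\psi^h,M\psi^h\rangle$ outside an event of $\nu$-probability $2\beta^{-30}$. With (3.7), this proves (iii).

*Step 4: proof of (iv).* We have $1\le\mu(e^{h\mathcal M})\le2e^{2\lambda}$. On $\mathcal G$, (3.8) therefore gives

$$\frac{d\mu^h}{d\mu}\le e^{2\lambda},\qquad\frac{d\nu}{d\mu^h}\le2e^{6\lambda}\Delta^{-2}.$$

All densities between $\mu$, $\mu^h$ and $\nu$ that occur here are bounded everywhere by $e^{C\beta^{1/5}}$, whereas $\mu(\mathcal G^c)\le e^{-\beta^{3/4}}$. This proves the first bound. For the second, take $G_x=\mu_xF$ in (1.2) to obtain

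$$\mathcal E^h(F)\le e^{2\lambda}\mathcal E(F)+4N\mu^h(\mathcal G^c).\qquad∎$$

## 4. Metastability for the worldline dynamics

Fix $h$ and $\nu$ as in Proposition 3.4, and put $T_1=\beta^{150}$. We write $\delta_\pm$ for the point masses at the two constant extremal configurations. We first show that in the field $h$ the all-plus configuration relaxes within time $T_1$. We then remove the field.

### 4.1. Relaxation in a weak field

**Proposition 4.1.** *We have $\delta_+P_{T_1}^h(\mathcal M)\le\mu^h(\mathcal M)+\beta^{-3}$.*

*Proof. Step 1: lowering the field slightly.* Let $h\le a<b\le\beta^7$ with $b-a\le1/(N\beta)$, and put $u=\beta^{140}$. We claim that

$$\|\mu^bP_u^a-\mu^a\|_{\rm TV}\le\beta^{-15}.\tag{4.1}$$

Let $g=b$ on $[-\beta/4,\beta/4)$ and $g=a$ elsewhere. Interpolate linearly between $g$ and $b$. The derivative of the mean of $M_0$ is $b-a$ times the integral of $\operatorname{Cov}(M_0,M_s)$ over $[\beta/4,3\beta/4]$. All fields along the way are at least $h$, so (I2) and Proposition 3.4(i) apply. The same argument works between $a$ and $g$, at the point $\beta/2$. Hence

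$$\mu^g(M_0)\ge\mu^b(M_0)-\beta^{-20},\qquad\mu^g(M_{\beta/2})\le\mu^a(M_0)+\beta^{-20}.$$

Apply Proposition 2.3 to $\mu^g$, with $T=\beta^{100}$. We obtain

$$\mu^gP_T^b(\mathcal M)\ge\mu^b(\mathcal M)-2\beta^{-16},\qquad\mu^gP_T^a(\mathcal M)\le\mu^a(\mathcal M)+2\beta^{-16}.$$

By (I1) and (1.1), $\mu^gP_T^b\preceq\mu^b$ and $\mu^a\preceq\mu^gP_T^a$. Lemma 2.1 therefore gives

$$\|\mu^gP_{2T}^b-\mu^b\|_{\rm TV}\le3\beta^{-16},\qquad\|\mu^gP_{2T}^a-\mu^a\|_{\rm TV}\le3\beta^{-16}.$$

The densities between $\mu^a$, $\mu^g$ and $\mu^b$ are at most $e^2$. By (1.2), so are the ratios of their Dirichlet forms. Apply Lemma 2.2 to $\mu^g$ with the pairs of fields $(b,a)$ and $(a,a)$. The left side of (4.1) is then at most $6\beta^{-16}+2e^2\sqrt{2T/u}\le\beta^{-15}$.

*Step 2: iteration.* Let $b_0=\beta^7$. The interaction energy in the exponent of $\mu^{b_0}$ is largest at the all-plus configuration, which has $\rho$-mass at least $e^{-2N\beta}$. Hence $\mu^{b_0}(e^{b_0(N\beta-\mathcal M)})\le e^{2N\beta}$. Jensen's inequality gives

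$$\delta_+(\mathcal M)-\mu^{b_0}(\mathcal M)\le2N\beta/b_0\le\beta^{-5}.$$

Choose $b_0>b_1>\dots>b_n=h$ with $n\le\beta^9$ and steps of size at most $1/(N\beta)$. Set

$$\alpha=\delta_+P_u^{b_0}P_u^{b_1}\cdots P_u^{b_n}P^h_{T_1-(n+1)u}.$$

Lemma 2.1 for the first factor, and (4.1) for the next $n$, give $\|\alpha-\mu^h\|_{\rm TV}\le2\beta^{-5}$. By (1.1), $\delta_+P_{T_1}^h\preceq\alpha$. Since $|\mathcal M|\le N\beta$, the assertion follows. ∎

### 4.2. Proof of Theorem 1.4

*Upper bounds.* Propositions 2.3 and 3.4 give

$$\nu P_{T_1}^h(\mathcal M)\ge\beta\,\nu(M_0)-\beta^{-16}\ge\mu^h(\mathcal M)-2\beta^{-16}.$$

Both $\nu P_{T_1}^h$ and $\mu^h$ are dominated by $\delta_+P_{T_1}^h$. By Proposition 4.1 and Lemma 2.1,

$$\|\delta_+P_{2T_1}^h-\mu^h\|_{\rm TV}\le2\beta^{-3},\qquad\|\nu P_{2T_1}^h-\mu^h\|_{\rm TV}\le4\beta^{-3}.$$

Apply Lemma 2.2 with the fields $(h,0)$, using Proposition 3.4(iv) and (3.3). For $u=\beta^{C'}\Delta^{-2}$, with $C'$ a large universal constant, it gives

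$$\|\nu P_u-\mu^hP_u\|_{\rm TV}\le5\beta^{-3}.$$

Thus $\alpha_+=\delta_+P_{2T_1}^hP_u$ is within $7\beta^{-3}$ of $\nu P_u$. The latter is invariant under $\iota$. So the image of $\alpha_+$, namely $\alpha_-=\delta_-P_{2T_1}^{-h}P_u$, is also within $7\beta^{-3}$ of $\nu P_u$. Hence

$$\alpha_+(\mathcal M)-\alpha_-(\mathcal M)\le28N\beta^{-2}\le\beta^{-1}.$$

By (1.1), both $\mu$ and every law $\delta_\sigma P_{2T_1+u}$ lie between $\alpha_-$ and $\alpha_+$. Comparing each with $\alpha_+$ through Lemma 2.1, we obtain

$$\sup_\sigma\|\delta_\sigma P_{2T_1+u+\beta}-\mu\|_{\rm TV}\le2(\beta^{-1}+Ne^{-\beta})\le\tfrac14 .$$

Since $\Delta\le3N$, this proves $t_{\rm mix}\le\beta^C\Delta^{-2}$.

At time $t_{\rm mix}$, the operator $P_t-\mu$ has norm at most $1/2$ on $L^\infty(\mu)$. By self-adjointness and interpolation, the same holds on $L^2(\mu)$. Therefore

$$t_{\rm rel}\le t_{\rm mix}/\ln2.\tag{4.2}$$

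Also $\mu(\mathcal M\le0)\ge1/2$. Each period of length $t_{\rm mix}$ thus ends in $\{\mathcal M\le0\}$ with conditional probability at least $1/4$, and $t_{\rm tun}\le4t_{\rm mix}$.

*Lower bounds.* By (4.2) it suffices to treat $t_{\rm rel}$ and $t_{\rm tun}$. Both are at least $1/N$, which settles the case $\Delta>\beta^{-20}$.

Let $\Delta\le\beta^{-20}$ and $A=\{\mathcal M>0\}$. One update can leave $A$ only from $\{0<\mathcal M\le2\beta\}$. By Lemmas 3.1(iv) and 3.3(ii), the set $\{|\mathcal M|\le2\beta\}$ is contained in $\mathcal B_2$. Hence $1/3\le\mu(A)\le1/2$ and

$$\mathcal E(\mathbb 1_A)\le N\mu(\mathcal B_2)\le CN(\beta\Delta)^2 .$$

It follows that $t_{\rm rel}\ge c/(N\beta^2\Delta^2)$.

Since $A$ is increasing, the probability of remaining in $A$ up to time $t$ is an increasing function of the initial configuration. From the all-plus configuration it is therefore at least its value in equilibrium, which is at least $1/3-Nt\mu(\mathcal B_2)$. This gives $t_{\rm tun}\ge c/(N\beta^2\Delta^2)$ and completes the proof. ∎

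## 5. Estimates of the third eigenvalue

We prove Theorem 1.5 by bounding the spectral gap in each of the two spin-flip sectors. This suffices, because two of the three lowest eigenvalues belong to the same sector.

### 5.1. Ground states as correlation functions

For $A\subset\{1,\dots,N\}$ let $e_A(\eta)=2^{-N/2}\prod_{x\in A}\eta_x$, and write $A^{xy}=A\triangle\{x,y\}$. In this orthonormal basis,

$$He_A=-\Gamma(N-2|A|)e_A-\sum_{x<y}J_{xy}e_{A^{xy}}.$$

Fix a parity of $|A|$. All sets below have this parity. Since the interaction graph is connected, the corresponding block of $H$ is irreducible. It has a ground state $\Phi(A)>0$, normalised by $\sum_A\Phi(A)^2=1$. For a function $f$ of $A$, set

$$\mathcal D_{xy}(f)=\sum_A\Phi(A)\Phi(A^{xy})\big(f(A)-f(A^{xy})\big)^2,\qquad\mathcal D(f)=\frac12\sum_{x<y}J_{xy}\mathcal D_{xy}(f).$$

The gap in this sector is $\inf_f\mathcal D(f)/\operatorname{Var}_{\Phi^2}(f)$.

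Fix a set $A_0$ of the chosen parity. Up to normalisation, $\Phi(A)$ is the limit of $\langle e_A,e^{-SH}e_{A_0}\rangle$ as $S\to\infty$. By Trotter's formula, $\Phi$ is thus a limit of normalised correlation functions

$$\Phi'(A)\propto\langle\sigma_A\sigma_{A_0}\rangle\tag{5.1}$$

of finite layered Ising ferromagnets with free boundary conditions. Here $A$ lies in the first layer and $A_0$ in the last.

**Lemma 5.1.** *If $J_{xy}\ge J_*$, then $\Phi(A^{xy})\ge r\,\Phi(A)$ for all $A$, where $r=(1+4\Gamma/J_*)^{-1}$.*

*Proof.* Griffiths' second inequality [9] gives $\Phi'(A^{xy})\ge\langle\sigma_x\sigma_y\rangle\Phi'(A)$. It also shows that $\langle\sigma_x\sigma_y\rangle$ does not increase if we remove all couplings within layers except $J=J_{xy}$. In the limit, the resulting correlation is the ratio of the two entries of the ground state of

$$\begin{pmatrix}-2\Gamma&-J\\-J&2\Gamma\end{pmatrix}.$$

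This ratio is $J/(2\Gamma+\sqrt{4\Gamma^2+J^2})\ge r$. ∎

**Lemma 5.2.** *For every $f$, we have $\operatorname{Var}_{\Phi^2}(f)\le2N^2\sum_{x<y}\mathcal D_{xy}(f)$.*

*Proof.* It suffices to prove this with $\Phi'$ in place of $\Phi$. In the high-temperature expansion of (5.1), $\Phi'(A)$ is proportional to a sum over edge sets $\omega$ whose odd-degree vertices are $A\cup A_0$. The weight of $\omega$ is a product of non-negative edge weights. We call $A$ the *source set* of $\omega$.

Thus $\Phi'(A)^2\Phi'(B)^2$ is a weighted sum over quadruples $(\omega_1,\omega_2,\omega_1',\omega_2')$, where $\omega_1,\omega_2$ have source set $A$ and $\omega_1',\omega_2'$ have source set $B$.

For $i=1,2$, the odd vertices of $\omega_i\triangle\omega_i'$ are $A\triangle B$. This graph therefore contains a family of edge-disjoint paths that pair up $A\triangle B$. The two pairings together form alternating cycles. List the paths of both families cycle by cycle, in their order around each cycle. Make all these choices by a rule that depends only on the two symmetric differences. There are at most $N$ paths in the list.

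At step $j$, if the $j$-th path belongs to family $i$, exchange its edges between $\omega_i$ and $\omega_i'$. If the list is exhausted, do nothing. These steps preserve the weight and both symmetric differences. For fixed $j$, the result of the first $j$ steps is therefore a weight-preserving injective function of the quadruple.

Let $A_1^j,A_2^j,B_1^j,B_2^j$ be the four source sets after $j$ steps. Then $A_1^j\triangle A_2^j=B_1^j\triangle B_2^j$. This set is either empty or consists of the two ends of the traversed part of the current cycle. The pair $(A_1^j,A_2^j)$ moves from $(A,A)$ to $(B,B)$, and each step changes only one entry. Hence

$$|f(A)-f(B)|\le2\sum_{j=1}^N|f(A_1^j)-f(A_2^j)|.$$

Square this inequality, apply Cauchy–Schwarz, and sum over quadruples. For each $j$, use the injection to sum over the images. We obtain

$$2\operatorname{Var}_{\Phi'^2}(f)\le4N^2\sum_{x<y}\Big(\sum_A\Phi'(A)\Phi'(A^{xy})\big(f(A)-f(A^{xy})\big)^2\Big)\Big(\sum_B\Phi'(B)\Phi'(B^{xy})\Big).$$

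The last factor is at most $1$, by Cauchy–Schwarz. ∎

### 5.2. Proof of Theorem 1.5

Given $x\ne y$, take a shortest path $x=x_0,\dots,x_k=y$ along edges with coupling at least $J_*$. Then $k\le\mathsf d$ and $k\le N$. For a set $A$, define $A^{(0)}=A$ and $A^{(j+1)}=A^{(j)}\triangle\{x_j,x_{j+1}\}$, so that $A^{(k)}=A^{xy}$. Applying Lemma 5.1 from both ends of the path gives

$$\Phi(A^{(j)})\Phi(A^{(j+1)})\ge r^{k-1}\Phi(A)\Phi(A^{xy}).$$

Each map $A\mapsto A^{(j)}$ is a bijection. By Cauchy–Schwarz,

$$\mathcal D_{xy}(f)\le k\,r^{-(k-1)}\sum_{j=0}^{k-1}\mathcal D_{x_jx_{j+1}}(f)\le\frac{2N}{J_*}\,r^{-\mathsf d}\,\mathcal D(f).$$

Sum over the at most $N^2/2$ pairs and apply Lemma 5.2. This yields

$$\operatorname{Var}_{\Phi^2}(f)\le2N^5J_*^{-1}r^{-\mathsf d}\,\mathcal D(f)$$

in each sector, which proves the theorem. ∎
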